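\documentclass[10pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{opt}}

\title{\Large A Simple $5/2$-Approximation for Unsplittable Capacitated\\
Vehicle Routing Using Marked Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Unsplittable Capacitated Vehicle Routing Problem (UCVRP)} asks for
a cheapest family of routes from a depot that serves a set of clients in a
metric space. Each demand must be delivered in one piece, and no route may
carry more than the vehicle capacity. Wang recently gave a deterministic
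$5/2$-approximation. It combines the matroid parity tour of Zhao and Xiao
with a local search over quota trees and a second local search for weighted
set packing.

We give a short proof of the same guarantee that needs no local search,
quota trees, or set packing. If a tour is partitioned outward from one marked
client, that client pays less than in the usual tour partitioning. We put
this saving into the weights of the matroid parity instance, so that a single
parity computation chooses both the tours and their marked clients. The
analysis then reduces to one inequality in one variable. The algorithm is
deterministic and takes $O(n^7)$ time for $n$ clients. The argument also
gives the ratio $5/2$ for undirected capacitated arc routing.
\end{abstract}

\section{Introduction}
An instance of the \emph{Unsplittable Capacitated Vehicle Routing Problem
(UCVRP)} has a depot $r$, a set $V$ of $n$ clients with demands
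$d_v\in(0,1]$, and a symmetric metric $c$ on $V\cup\{r\}$. A route leaves the
depot, serves clients of total demand at most one, and returns. We must
assign each client to exactly one route so that the total length is as small
as possible. We write $\opt$ for this minimum. The problem goes back to
Dantzig and Ramser~\cite{DR59}, and it contains both the metric
\emph{Traveling Salesman Problem (TSP)} and bin packing.

The standard algorithm is \emph{tour partitioning}, due to Haimovich and
Rinnooy Kan~\cite{HR85} and, for unequal demands, to Altinkemer and
Gavish~\cite{AG87}. It cuts an $\alpha$-approximate TSP tour into feasible
pieces and has ratio $\alpha+2$, which is $3.5$ for $\alpha=3/2$. Blauth,
Traub, and Vygen~\cite{BTV23} lowered this ratio by a small constant.
Friggstad, Mousavi, Rahgoshay, and Salavatipour~\cite{FMRS25} refined the
partitioning step through their \emph{$\delta$-tank lemma} and reached
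$3.194$. Ebert and Weismantel~\cite{EW26} obtained $3.159$, and Zhao and
Xiao~\cite{ZX26LP} obtained about $3.148$.

Zhao and Xiao~\cite{ZX26} then replaced the approximate TSP tour by a tour
computed with \emph{weighted graphic matroid parity}, which led to the ratio
$2+\ln2+\varepsilon$. Starting from their tour, Wang~\cite{Wang26} proved the
ratio $5/2$. Before partitioning the tour, Wang's algorithm selects routes
with two local searches. One builds routes around clients of large demand
from quota trees~\cite{CGRT03}. The other packs sets of up to four clients by
the method of Berman~\cite{Berman00}. We know of no other proof of this
ratio.

We show that the route selection can be dropped entirely. This gives a
simpler proof of the main theorem of~\cite{Wang26}, with a much smaller
running time. Let $D=2\sum_{v\in V}d_vc(r,v)$ be the \emph{radial lower
bound} on $\opt$.

\begin{theorem}[Main result]\label{thm:main}
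Algorithm~\ref{alg:main} is deterministic, runs in $O(n^7)$ time, and returns
a feasible solution of metric UCVRP of cost at most
\[
2\,\opt+\frac12D\le\frac52\,\opt .
\]
\end{theorem}

The only nonelementary result we use is the weighted linear matroid parity
algorithm of Iwata and Kobayashi~\cite{IK22}, on which \cite{ZX26}
and~\cite{Wang26} also depend. Everything else is proved here.

With minor changes, the proof also gives the second theorem
of~\cite{Wang26}. It concerns the \emph{undirected capacitated arc routing
problem (CARP)}, where the demands lie on edges.

\begin{theorem}\label{thm:carp}
CARP with arbitrary positive demands has a deterministic polynomial-time
$5/2$-approximation algorithm.
\end{theorem}

\subsection{Related work}
When demands are all equal or may be split among routes, the parity tour
gives a $2$-approximation~\cite{ZX26}. For unsplittable demands, better
ratios than $5/2$ are known in special metrics. Grandoni, Mathieu, and
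Zhou~\cite{GMZ23} obtained $2+\varepsilon$ in the Euclidean plane, and
Mathieu and Zhou~\cite{MZ25} obtained $3/2+\varepsilon$ on trees. Because of
bin packing, a ratio below $3/2$ would imply $\mathbf{P}=\mathbf{NP}$, even
on trees.

Golden and Wong~\cite{GW81} introduced CARP. For general demands, the ratio
$7/2$ of Jansen~\cite{Jansen93} was lowered by Zhao and Xiao~\cite{ZX26} and
then to $5/2$ by Wang~\cite{Wang26}.

\subsection{Our approach}
Write $h_v=2c(r,v)$. We build on two earlier ideas.

The first is the $\delta$-tank lemma~\cite{FMRS25}, which we take with
$\delta=1/3$. It cuts a tour into loads of size $2/3$ and keeps the last
third of the vehicle as a reserve for a client that straddles a cut. Each
client $v$ adds a \emph{price} $p_v$ to the cost of the tour. The price is
$\frac32d_vh_v$ for small demands, but it reaches $2d_vh_v$ at $d_v=1/2$.

The second is the parity construction~\cite{ZX26}. It produces several cycles
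through the depot, each with one \emph{marker} client. Their cost is at most
$2\,\opt$ minus one term $h_v$ for each optimal route, and the analysis may
choose any client $v$ of that route. The cycles are then merged into one
tour, and the markers play no further role.

Together these bounds give only the ratio $3$. For example, take an optimal
route of cost $h$ with two colocated clients of demand $1/2$. It contributes
$2h-h$ to the tour bound and $2h$ to the prices.

Our change is to keep the cycles separate and to partition each one
\emph{outward from its marker}, in both directions. Every load uses its
reserve for the client nearest the marker. The middle load therefore has its
reserve free for the marker itself, and the marker's price drops by a
\emph{saving} $s_v$. The parity instance accepts arbitrary marker weights, so
we reward a marker with $h_v+s_v$ in place of $h_v$. In the example
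$s_v=h/2$, and the contribution falls from $3h$ to $\frac52h$. In general,
\[
p_v\le d_v(h_v+s_v)+\frac12d_vh_v .
\]
The demands on a route sum to at most one, so its largest reward pays for all
the first terms on that route. The second terms sum to $D/2$.

The random shift in Section~\ref{sec:partition} follows~\cite{FMRS25}. The
reduction in Section~\ref{sec:parity} is that of~\cite[Section~3.2]{ZX26},
proved again because our marker weights differ. The new ingredients are the
outward partition, the use of its saving as a marker reward, and the
inequality above.

\section{Preliminaries}
\subsection{Problem and notation}
\begin{definition}[\textsc{Unsplittable Capacitated Vehicle Routing}]
The input is a set $V$ of $n\ge1$ clients, a depot $r\notin V$, rational
demands $d_v\in(0,1]$, and nonnegative rational costs $c$ on $V\cup\{r\}$
that are symmetric and obey the triangle inequality.
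\begin{itemize}[nosep]
\item A \emph{tour} is a closed walk $Z=(r,u_1,\dots,u_k,r)$ through $k\ge1$
distinct clients. Its client set is $V(Z)$ and its length is $c(Z)$.
\item A \emph{route} is a tour whose clients have total demand at most one.
\item A \emph{feasible solution} is a family $\mathcal T$ of routes whose
client sets partition $V$.
\end{itemize}
We minimize $c(\mathcal T)=\sum_{R\in\mathcal T}c(R)$. Throughout,
$\mathcal T^*$ is an optimal solution and $\opt=c(\mathcal T^*)$.
\end{definition}

Distinct points may be at distance zero. \emph{Shortcutting} a walk means
skipping some of its visits, which never makes it longer. In particular,
allowing repeated visits would not change $\opt$. For a vector $x$ indexed by
clients, $x(S)$ denotes $\sum_{v\in S}x_v$.

The route $(r,v,r)$ costs $h_v=2c(r,v)$. Shortcutting shows that
$h_v\le c(R)$ for every client $v$ of a route $R$. This gives the radial
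bound of~\cite{HR85}:
\begin{equation}\label{eq:radial}
D=\sum_{v\in V}d_vh_v\le\sum_{R\in\mathcal T^*}d(V(R))\,c(R)\le\opt .
\end{equation}

\subsection{Prices and savings}
Split each demand as $d_v=a_v+b_v$, where $a_v=\min\{d_v,1/3\}$. Define the
\emph{price}, the \emph{marker price}, and the \emph{saving} of $v$ by
\begin{equation}\label{eq:prices}
p_v=\min\Bigl\{1,\ \tfrac32a_v+3b_v\Bigr\}\,h_v,\qquad
q_v=\min\{1,\ 3b_v\}\,h_v,\qquad
s_v=p_v-q_v\ge0 .
\end{equation}
The number $p_v$ is the usual $\delta$-tank charge for $\delta=1/3$, capped
by the cost of serving $v$ alone; see~\cite{FMRS25,EW26}.

\subsection{Matroid parity}
We need the following special case of the theorem of Iwata and Kobayashi. It
is obtained by representing the graphic matroid over the field with two
elements.

\begin{theorem}[Iwata and Kobayashi~{\cite[Section~11]{IK22}}]\label{thm:ik}
Let $G$ be a connected multigraph with $N$ vertices and $m$ edges. Suppose
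that its edges are partitioned into pairs, that each pair has a rational
weight of either sign, and that some spanning tree of $G$ is a union of
pairs. Then such a spanning tree of minimum total pair weight can be found by
a deterministic, strongly polynomial algorithm in $O(m^3N)$ time.
\end{theorem}

\section{The algorithm}
\subsection{Main algorithm}
A \emph{marked cover} consists of a set $M\subseteq V$ of \emph{markers} and
tours $Z_v$, $v\in M$, such that $v\in V(Z_v)$ and the sets $V(Z_v)$
partition $V$. These tours need not respect the capacity.
Lemma~\ref{lem:partition} below turns a marked cover into a feasible solution
of cost at most
\begin{equation}\label{eq:goal}
p(V)+\sum_{v\in M}\bigl(c(Z_v)-s_v\bigr).
\end{equation}
We therefore look for a marked cover that makes \eqref{eq:goal} small. We
obtain it from a \emph{marked tree}, which is defined in
Section~\ref{sec:parity}.

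\begin{algorithm}[ht]
\caption{$5/2$-Approximation for UCVRP by Marked Tours}\label{alg:main}
\begin{algorithmic}[1]
\Require An instance $(V,r,c,d)$.
\Ensure A feasible solution $\mathcal T$ with $c(\mathcal T)\le2\,\opt+D/2$.
\State Compute the savings $s_v$ from \eqref{eq:prices}.
\State Find a marked tree $(F,M)$ of minimum weight (Lemma~\ref{lem:parity}).
\State Convert it into a marked cover $(Z_v)_{v\in M}$ (Lemma~\ref{lem:trees}(i)).
\State Partition each tour $Z_v$, with marker $v$, into routes (Lemma~\ref{lem:partition}).
\State \Return the family $\mathcal T$ of all these routes.
\end{algorithmic}
\end{algorithm}

\subsection{Tour partitioning}\label{sec:partition}
The next lemma shows that one client of a tour, chosen freely, can be charged
its marker price in place of its price.

\begin{lemma}\label{lem:partition}
Let $Z$ be a tour with $k$ clients and let $v\in V(Z)$. In $O(k^2)$ time, we
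can deterministically find routes that serve each client of $Z$ exactly once
and have total cost at most $c(Z)+p(V(Z))-s_v$.
\end{lemma}

\begin{proof}
We first prove a bound without the caps in \eqref{eq:prices}, allowing
demands to be zero. We claim that the client order of $Z$ can be split into
consecutive \emph{blocks} of demand at most one which, when each is joined to
the depot at both ends, cost at most
\begin{equation}\label{eq:uncapped}
c(Z)+3b_vh_v+\sum_{u\in V(Z)\setminus\{v\}}\Bigl(\tfrac32a_u+3b_u\Bigr)h_u .
\end{equation}

\emph{The cuts.}
Place the clients on the real line as consecutive half-open intervals, in the
order of $Z$. The interval of a client $u\ne v$ consists of a \emph{core} of
length $b_u$ and a \emph{margin} of length $a_u$, with the margin on the side
facing $v$. The interval of $v$ is just a core of length $b_v$. For the order
$u_1,u_2,v,u_4,u_5$, the lengths appear as follows:
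\[
\underbrace{\boxed{\,b_{u_1}\mid a_{u_1}\,}}_{u_1}\,
\underbrace{\boxed{\,b_{u_2}\mid a_{u_2}\,}}_{u_2}\,
\underbrace{\boxed{\,b_{v}\vphantom{\mid a_{u_1}}\,}}_{v}\,
\underbrace{\boxed{\,a_{u_4}\mid b_{u_4}\,}}_{u_4}\,
\underbrace{\boxed{\,a_{u_5}\mid b_{u_5}\,}}_{u_5}
\]
Draw $\theta$ uniformly from $[0,2/3)$. Call an interval \emph{hit} if it
contains a point of the grid $\theta+\frac23\mathbb Z$. An interval of length
$t$ is hit with probability at most $\frac32t$. Cut the client order by two
rules.
\begin{itemize}[nosep]
\item If the core of a client $u$ is hit, cut on both sides of $u$.
\item If the margin of a client $u\ne v$ is hit, cut on the side of $u$
facing $v$.
\end{itemize}
A cut at either end of the order has no effect.

\emph{Capacity.}
A block with one client has demand at most one. Consider a block $B$ with at
least two clients, so that no cut lies between two of its clients. Let $w$ be
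the client of $B$ nearest to $v$ in the order, with $w=v$ if $v\in B$. No
core in $B$ is hit, since its client would then be alone in its block. For
$u\in B\setminus\{w\}$, the neighbor of $u$ toward $v$ lies in $B$, so the
margin of $u$ is not hit either.

Take the union of the intervals of $B$. If $w\ne v$, remove the margin of
$w$, which lies at one end of this union. In both cases we are left with an
interval of length $d(B)-a_w$ that is not hit. Its length is thus at most
$2/3$, and $d(B)\le2/3+a_w\le1$.

\emph{Cost.}
A cut between consecutive clients $x$ and $y$ adds
\begin{equation}\label{eq:cut}
c(x,r)+c(r,y)-c(x,y)\le\min\{h_x,h_y\}
\end{equation}
to the cost, by the triangle inequality. So a hit core of $u$ adds at most
$2h_u$, and a hit margin adds at most $h_u$. The expected cost of the blocks
is therefore at most \eqref{eq:uncapped}, which proves the claim.

A cheapest split into blocks of demand at most one can be computed
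deterministically. It is a shortest path in the acyclic digraph on
$\{0,\dots,k\}$ that has an arc $(i,j)$ whenever clients $i+1,\dots,j$ form
such a block, with the cost of their route as its length. Using prefix sums,
this takes $O(k^2)$ time.

\emph{The caps.}
Whenever the coefficient of $h_u$ in \eqref{eq:uncapped} exceeds one, serve
$u$ by the route $(r,u,r)$ and reset its demand to zero, leaving it in $Z$.
This also applies to $u=v$. The client then costs $h_u$, and its coefficient
becomes zero. Apply the claim to the new demands, shortcut the reset clients
out of the resulting routes, and discard empty routes. Now $v$ is charged
$q_v=p_v-s_v$, and every other client $u$ is charged $p_u$.
\end{proof}

\section{Tours from matroid parity}\label{sec:parity}
This section is the construction of Zhao and Xiao~\cite[Section~3.2]{ZX26},
with the marker reward raised from $h_v$ to $h_v+s_v$.

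\subsection{Tree construction}
Let $X$ contain two copies $v^-,v^+$ of every client $v$, both located at
$v$. For $M\subseteq V$, put $M^\pm=\{v^-,v^+:v\in M\}$.

\begin{definition}
A \emph{marked tree} $(F,M)$ consists of a spanning tree $F$ of the complete
graph on $X\cup\{r\}$ and a set $M\subseteq V$, such that every component of
$F-r$ contains exactly one vertex of $M^\pm$. Its \emph{weight} is
\[
W(F,M)=2c(F)-\sum_{v\in M}(h_v+s_v),
\]
where $c(F)$ is the total cost of the edges of $F$.
\end{definition}

A marked tree always exists: take the star centered at $r$ and $M=V$.

\begin{lemma}\label{lem:parity}
A marked tree of minimum weight can be found in $O(n^7)$ time.
\end{lemma}

\begin{proof}
Let $X'=\{x':x\in X\}$ be a disjoint duplicate of $X$. Build a multigraph $G$
on $\{r\}\cup X\cup X'$ from the following pairs of edges. Each pair has its
own edges, so some edges at $r$ are parallel.
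\begin{enumerate}[label=(\alph*),nosep]
\item For each two-element set $\{x,y\}\subseteq X$, the pair $\{xy,\ x'y'\}$
of weight $2c(x,y)$.
\item For each two-element set $\{x,y\}\subseteq X$, the pair $\{rx,\ ry\}$
of weight $2c(r,x)+2c(r,y)$.
\item For each $v\in V$, the pair $\{r(v^-)',\ r(v^+)'\}$ of weight
$-h_v-s_v$.
\end{enumerate}
Given a union of pairs, let $F$ be the graph of its edges on $X\cup\{r\}$,
and let $M$ be the set of clients whose pair (c) it contains. Its weight is
$2c(F)-\sum_{v\in M}(h_v+s_v)$. On $X'\cup\{r\}$, it consists of a duplicate
of $F-r$ and one edge from $r$ to the duplicate of each vertex of $M^\pm$.

The two sides of $G$ share only $r$, so the union is a spanning tree of $G$
exactly when it is a spanning tree on each side. This says that $F$ is a
spanning tree and that each component of $F-r$ contains exactly one vertex of
$M^\pm$. In other words, $(F,M)$ is a marked tree.

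Conversely, every marked tree arises in this way. Indeed, $r$ has even degree
$2|M|$ in $F$, so its edges can be grouped into pairs of type (b). Since $G$
has $O(n)$ vertices and $O(n^2)$ edges, Theorem~\ref{thm:ik} gives the
result.
\end{proof}

\subsection{Cost bounds}
We next pass from marked trees to tours, and from optimal routes to marked
trees.

\begin{lemma}\label{lem:trees}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item From a marked tree $(F,M)$, we can compute in $O(n)$ time a marked
cover $(Z_v)_{v\in M}$ with
$\sum_{v\in M}\bigl(c(Z_v)-s_v\bigr)\le W(F,M)$.
\item For any choice of one client $v_R\in V(R)$ on each route
$R\in\mathcal T^*$, there is a marked tree of weight
$2\,\opt-\sum_{R\in\mathcal T^*}(h_{v_R}+s_{v_R})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\in M^\pm$, let $F_x$ be the component of $F-r$ containing $x$,
together with its edge to $r$. The trees $F_x$ partition the edges of $F$.
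Double the edges of $F_x$ that are off its $r$--$x$ path. An Euler trail from
$r$ to $x$ then traverses all of $F_x$, and it costs at most
$2c(F_x)-c(r,x)$.

For $v\in M$, follow the trail to $v^-$ and return along the trail to $v^+$.
This is a closed walk of cost at most $2c(F_{v^-})+2c(F_{v^+})-h_v$. Let
$Z_v$ be its shortcut to the clients $u$ for which $u^+$ lies in $F_{v^-}$ or
$F_{v^+}$. Every client belongs to exactly one such tour, and $v\in V(Z_v)$.
Summing over $v\in M$ proves (i).

(ii) Write each optimal route $R=(r,u_1,\dots,u_k,r)$ as the cycle
\[
(r,u_1^-,u_1^+,\dots,u_k^-,u_k^+,r),
\]
and delete the edge $v_R^-v_R^+$, which has cost zero. Two paths from $r$
remain. They end at $v_R^-$ and $v_R^+$ and have total cost $c(R)$. Let $F$
be the union of all these paths and let $M=\{v_R:R\in\mathcal T^*\}$. Then
$(F,M)$ is a marked tree with $c(F)=\opt$.
\end{proof}

\section{Cost analysis}
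It remains to choose the clients $v_R$ in Lemma~\ref{lem:trees}(ii). The next
lemma shows that one reward pays for all prices on a route, up to half of the
route's share of $D$.

\begin{lemma}\label{lem:marker}
Every route $R$ has a client $v_R$ such that
\[
p(V(R))\le h_{v_R}+s_{v_R}+\frac12\sum_{u\in V(R)}d_uh_u .
\]
\end{lemma}

\begin{proof}
We first show that every client $u$ satisfies
\begin{equation}\label{eq:key}
p_u\le d_u(h_u+s_u)+\frac12d_uh_u .
\end{equation}
If $h_u=0$, both sides vanish. Otherwise, scale so that $h_u=1$ and write
$d=d_u$. The right side minus the left side is $\frac32d+ds_u-p_u$, and
\eqref{eq:prices} gives these values:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccc}
\toprule
range of $d$ & $p_u$ & $q_u$ & $s_u$ & $\frac32d+ds_u-p_u$\\
\midrule
$(0,\frac13]$ & $\frac32d$ & $0$ & $\frac32d$ & $\frac32d^2$\\
$[\frac13,\frac12]$ & $3d-\frac12$ & $3d-1$ & $\frac12$ & $\frac12-d$\\
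$[\frac12,\frac23]$ & $1$ & $3d-1$ & $2-3d$ & $\frac12(2d-1)(2-3d)$\\
$[\frac23,1]$ & $1$ & $1$ & $0$ & $\frac32d-1$\\
\bottomrule
\end{tabular}
\end{center}
Each entry of the last column is nonnegative on its range, so \eqref{eq:key}
holds.

Now let $v_R$ maximize $h_u+s_u$ over $u\in V(R)$. This maximum is
nonnegative and $d(V(R))\le1$, so
$\sum_{u\in V(R)}d_u(h_u+s_u)\le h_{v_R}+s_{v_R}$. Summing \eqref{eq:key}
over $V(R)$ completes the proof.
\end{proof}

\section{Running time and approximation}
\subsection{Running time}
The single call to Lemma~\ref{lem:parity} takes $O(n^7)$ time. The tours
$Z_v$ have disjoint client sets, so building and partitioning all of them
takes $O(n^2)$ time.

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $V(Z_v)$ partition $V$, so the output $\mathcal T$ is feasible by
Lemma~\ref{lem:partition}. For each $R\in\mathcal T^*$, take the client $v_R$
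from Lemma~\ref{lem:marker}. Then
\begin{align*}
c(\mathcal T)
&\le p(V)+\sum_{v\in M}\bigl(c(Z_v)-s_v\bigr)
 &&\text{by Lemma~\ref{lem:partition}}\\
&\le p(V)+W(F,M)
 &&\text{by Lemma~\ref{lem:trees}(i)}\\
&\le2\,\opt+\sum_{R\in\mathcal T^*}\bigl(p(V(R))-h_{v_R}-s_{v_R}\bigr)
 &&\text{by minimality and Lemma~\ref{lem:trees}(ii)}\\
&\le2\,\opt+\frac12D
 &&\text{by Lemma~\ref{lem:marker}.}
\end{align*}
By \eqref{eq:radial}, this is at most $\frac52\,\opt$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AG87}
{\sc K.~Altinkemer and B.~Gavish}, {\em Heuristics for unequal weight
delivery problems with a fixed error guarantee}, Operations Research Letters,
6 (1987), pp.~149--158.

\bibitem{Berman00}
{\sc P.~Berman}, {\em A $d/2$ approximation for maximum weight independent
set in $d$-claw free graphs}, Nordic Journal of Computing, 7 (2000),
pp.~178--184.

\bibitem{BTV23}
{\sc J.~Blauth, V.~Traub, and J.~Vygen}, {\em Improving the approximation
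ratio for capacitated vehicle routing}, Mathematical Programming, 197 (2023),
pp.~451--497.

\bibitem{CGRT03}
{\sc K.~Chaudhuri, B.~Godfrey, S.~Rao, and K.~Talwar}, {\em Paths, trees, and
minimum latency tours}, in Proceedings of FOCS 2003, pp.~36--45.

\bibitem{DR59}
{\sc G.~B. Dantzig and J.~H. Ramser}, {\em The truck dispatching problem},
Management Science, 6 (1959), pp.~80--91.

\bibitem{EW26}
{\sc D.~Ebert and L.~Weismantel}, {\em Improved approximation for
unsplittable CVRP via a greedy approach}, arXiv:2609.16910, 2026.

\bibitem{FMRS25}
{\sc Z.~Friggstad, R.~Mousavi, M.~Rahgoshay, and M.~R. Salavatipour},
{\em Improved approximations for a CVRP with unsplittable demands},
Mathematics of Operations Research (2025); arXiv:2111.08138.

\bibitem{GW81}
{\sc B.~L. Golden and R.~T. Wong}, {\em Capacitated arc routing problems},
Networks, 11 (1981), pp.~305--315.

\bibitem{GMZ23}
{\sc F.~Grandoni, C.~Mathieu, and H.~Zhou}, {\em Unsplittable Euclidean
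capacitated vehicle routing: A $(2+\varepsilon)$-approximation algorithm}, in
Proceedings of ITCS 2023, pp.~63:1--63:13.

\bibitem{HR85}
{\sc M.~Haimovich and A.~H.~G. Rinnooy Kan}, {\em Bounds and heuristics for
capacitated routing problems}, Mathematics of Operations Research, 10 (1985),
pp.~527--542.

\bibitem{IK22}
{\sc S.~Iwata and Y.~Kobayashi}, {\em A weighted linear matroid parity
algorithm}, SIAM Journal on Computing, 51 (2022); arXiv:1905.13371.

\bibitem{Jansen93}
{\sc K.~Jansen}, {\em Bounds for the general capacitated routing problem},
Networks, 23 (1993), pp.~165--173.

\bibitem{MZ25}
{\sc C.~Mathieu and H.~Zhou}, {\em A tight $(1.5+\varepsilon)$-approximation
for unsplittable capacitated vehicle routing on trees}, Mathematical
Programming, 212 (2025), pp.~115--146.

\bibitem{Wang26}
{\sc Z.~Wang}, {\em Improved approximation for unsplittable capacitated
vehicle routing using quota trees}, arXiv:2610.28501, 2026.

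\bibitem{ZX26LP}
{\sc J.~Zhao and M.~Xiao}, {\em Approximating unsplittable capacitated
vehicle routing: Analysis via factor-revealing LPs}, arXiv:2601.21660v2,
2026.

\bibitem{ZX26}
{\sc J.~Zhao and M.~Xiao}, {\em Tight approximations for fixed-order vehicle
routing with stochastic demands}, arXiv:2610.16802, 2026.

\end{thebibliography}

\appendix
\section{Capacitated arc routing}
\subsection{Service tours}
\begin{definition}[\textsc{Capacitated Arc Routing}]
The input is a connected undirected graph with nonnegative rational edge
lengths $\ell_e$, a depot vertex $r$, and a set $A$ of $n\ge1$
\emph{required edges} with rational demands $d_e\in(0,1]$. A feasible
solution is a family of closed walks from $r$. Each required edge is assigned
to one walk that traverses it, and each walk is assigned total demand at most
one. We minimize the total length.
\end{definition}

Let $c$ be the shortest-path distance, and let $e^-,e^+$ be separate copies
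of the two ends of each $e\in A$. A \emph{service tour} traverses a sequence
of distinct required edges, each in a specified direction. It joins them to
one another, and to the depot at both ends, by shortest paths. We write
$c(Z)$ for its length. Each walk of an optimal solution can be taken to be a
service tour.

The required edges now act as clients, and service tours act as tours. Put
\[
h_e=c(r,e^-)+\ell_e+c(e^+,r),
\]
which is the cost of serving $e$ alone, and define $p_e,q_e,s_e$ by
\eqref{eq:prices}. Dropping an edge from the sequence does not lengthen a
service tour. Hence $h_e\le c(R)$ for each edge $e$ served by $R$, and
\eqref{eq:radial} holds.

Since $c(e^-,e^+)\le\ell_e$, both ends $x$ of $e$ satisfy $2c(r,x)\le h_e$. A
cut between consecutive required edges $e$ and $f$ therefore adds at most
$\min\{h_e,h_f\}$, as in \eqref{eq:cut}. So the proof of
Lemma~\ref{lem:partition} applies, with every edge keeping its direction.
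Lemma~\ref{lem:marker} uses only the numbers $d_e$ and $h_e$, so it applies
as well.

\subsection{Approximation guarantee}
\begin{proof}[Proof of Theorem~\ref{thm:carp}]
It suffices to supply the analogues of Lemmas~\ref{lem:parity}
and~\ref{lem:trees}. Let $X=\{e^-,e^+:e\in A\}$. In the complete graph on
$X\cup\{r\}$, the edge $e^-e^+$ stands for $e$ itself and costs $\ell_e$.
Every other edge stands for a shortest path and costs its length. Call a
marked tree $(F,M)$ \emph{admissible} if $F$ contains $e^-e^+$ for every
$e\in A\setminus M$. Its weight is
\[
W(F,M)=2c(F)+\sum_{e\in M}(2\ell_e-h_e-s_e).
\]
The term $2\ell_e-h_e$ is the one in the arc routing bound of Zhao and
Xiao~\cite[Section~6.4]{ZX26}.

\emph{Finding the tree.}
Use the pairs of Lemma~\ref{lem:parity} with these edge costs, and give the
pair (c) of $e$ the weight $2\ell_e-h_e-s_e$. Let $K$ exceed the sum of the
absolute values of all pair weights. For each $e\in A$, subtract $K$ from the
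weight of its pair (c) and from that of the pair (a) of $\{e^-,e^+\}$. No
marked tree uses both pairs, since $e\in M$ forces $e^-$ and $e^+$ into
different components of $F-r$. So a marked tree receives at most $n$ of these
discounts, and it receives $n$ exactly when it is admissible. The star with
$M=A$ is admissible. Hence Theorem~\ref{thm:ik} returns an admissible marked
tree of minimum weight.

\emph{From the tree to service tours.}
For $e\in M$, take the two trails from the proof of
Lemma~\ref{lem:trees}(i) and join them by traversing $e$. The resulting
closed walk costs at most
\[
2c(F_{e^-})+2c(F_{e^+})-c(r,e^-)-c(r,e^+)+\ell_e
=2c(F_{e^-})+2c(F_{e^+})+2\ell_e-h_e .
\]
It traverses $e$ and every required edge $f$ with $f^-f^+$ in $F_{e^-}$ or
$F_{e^+}$. Keep one traversal of each of these edges to get a service tour
$Z_e$. By admissibility, each required edge lies in exactly one such tour.
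Summing gives $\sum_{e\in M}(c(Z_e)-s_e)\le W(F,M)$.

\emph{From optimal routes to a tree.}
Choose one served edge $e_R$ on each optimal service tour $R$. View $R$ as a
cycle through $r$ and the end copies of its served edges, and delete
$e_R^-e_R^+$. Two paths from $r$ remain, of total cost $c(R)-\ell_{e_R}$. All
these paths together, with $M=\{e_R:R\in\mathcal T^*\}$, form an admissible
marked tree of weight $2\,\opt-\sum_{R}(h_{e_R}+s_{e_R})$.

The four inequalities in the proof of Theorem~\ref{thm:main} now hold with
$A$ in place of $V$, so the cost is at most
$2\,\opt+\frac12D\le\frac52\,\opt$. After the shortest paths are computed,
the algorithm takes $O(n^7)$ time.
\end{proof}

\end{document}
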